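\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cc}{C^\infty_c}
\newcommand{\Xc}{\mathcal{X}_c}
\newcommand{\Kd}{\operatorname{Ker}(div_\mu)}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\e}{\epsilon}

\title[Stokes' formula on Wasserstein space]{Stokes' formula and de Rham cohomology on Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
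Let $\M$ be the quadratic Wasserstein space over a complete connected Riemannian manifold $M$. For $M=\R^D$, Gangbo, Kim and Pacini proved Green's formula for regular 1-forms on annuli swept out by dilations, and deduced that closed regular 1-forms are exact. We prove Stokes' formula in every degree, on every Lipschitz surface and for every $M$, assuming only that the form is differentiable and that it and its exterior derivative are locally bounded. The first de Rham group of $\M$ always vanishes. If $M$ has finite Nagata dimension, for instance if it is Euclidean or compact, de Rham's theorem holds in all degrees on every open subset of $\M$. Some such hypothesis is necessary: we construct a complete 3-manifold whose Wasserstein space carries a closed 3-form which is not exact.
\end{abstract}
\maketitle

\section{Introduction}

On a smooth manifold, differential forms are tied to topology by Stokes' formula and de Rham's theorem. Both are proved in charts. Since the work of Otto \cite{otto} and of Ambrosio, Gigli and Savar\'e \cite{ags}, the Wasserstein space $\M$ of probability measures on a manifold $M$ has had tangent spaces and a calculus of curves. It has no charts, however, and the dimension of its tangent spaces jumps in every open set.

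Gangbo, Kim and Pacini \cite{gkp} introduced differential forms on $\M$ for $M=\R^D$, together with the wider class of \emph{pseudo forms}, which need not vanish on divergence-free fields. Their main theorem \cite[Section 5.4]{gkp} is Green's formula for \emph{regular} pseudo 1-forms on the annuli obtained by dilating a curve of measures. It implies that closed regular 1-forms are exact. A second version \cite[Section 5.1]{gkp} treats surfaces of smooth densities with smooth velocities. These results restrict the surface, the degree, the base manifold and the form. The last restriction is serious: we show in Proposition \ref{p:affine} that regular pseudo 1-forms are given by affine vector fields independent of the measure. The authors of \cite{gkp} ask what happens on other manifolds, and leave open whether a closed pseudo 1-form must be a 1-form.

Our aim is to remove these restrictions and to answer both questions. Let $M$ be any complete connected Riemannian manifold. The main result, Theorem \ref{t:stokes}, states that
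$$\int_S d\omega=\int_{\partial S}\omega$$
for every Lipschitz map $S:[0,1]^{k+1}\to\M$ and every differentiable $k$-form $\omega$ such that $\omega$ and $d\omega$ are locally bounded. Differentiability is meant in the pointwise sense of \cite{gkp}, and $d\omega$ need not be continuous. It follows that closed locally bounded 1-forms on $\M$ have primitives, whatever the topology of $M$ (Corollary \ref{c:exact}). That topology is instead detected by pseudo forms. Theorem \ref{t:pseudo} shows that, for $\dim M\geq2$ or $M=\R$, a closed locally bounded pseudo 1-form is a 1-form exactly when its restriction to the Dirac masses is exact. On $\R^D$ this is always the case.

One then wants de Rham's theorem in all degrees. Theorem \ref{t:derham} gives $H^k_{dR}(U)\simeq H^k(U;\R)$ for all $k$ and all open $U\subseteq\M$, provided $M$ has finite Nagata dimension. This includes $\R^D$, all compact manifolds, manifolds of non-negative Ricci curvature and hyperbolic spaces. For arbitrary complete $M$ the statement is false: Theorem \ref{t:example} gives a 3-manifold with $H^3_{dR}(\M)\neq0$, although $\M$ is contractible.

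A Lipschitz curve in $\M$ is a superposition of curves in $M$. Lavenant \cite{lavenant} showed that this fails for surfaces, so Stokes' formula cannot simply be averaged from $M$. Our substitute is a quadratic formula for mixing measures along geodesics. It shows that Lipschitz maps from subsets of $\R^n$ into $\M$ extend, with a loss depending only on $n$ (Theorem \ref{t:ext}). Extension by partitions of unity goes back to Whitney, cf.\ \cite{stein}. For the distance $W_1$ linear mixtures suffice, cf.\ \cite{leenaor}, \cite{bds}, but in general they are not Lipschitz for $W_2$. Earlier extension results for $W_2$ concern Almgren's $Q$-valued maps, with constants depending on $Q$, cf.\ \cite{goblet}, and boundary data over a convex compact base \cite{lavenant}.

Other work on the calculus of $\M$ uses smoother objects. Lott \cite{lott} works with smooth positive densities. Dello Schiavo and Pinamonti \cite{dp} study connections and curvature by means of cylinder functions, fields and forms. For 1-forms given by a potential which is differentiable along linear interpolations, exactness is the symmetry criterion for potential mean field games, cf.\ \cite{ch}. We know of no earlier Stokes formula on general Lipschitz surfaces in $\M$ for the forms of \cite{gkp}, nor of a de Rham theorem for them.

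The paper is organized as follows. Section \ref{s:calculus} collects the definitions. Section \ref{s:lipschitz} proves the extension theorem. Section \ref{s:stokes} proves Stokes' formula, first for smooth and then for Lipschitz surfaces, applies it to 1-forms and compares the outcome with \cite{gkp}. Section \ref{s:derham} proves de Rham's theorem, and Section \ref{s:example} contains the counterexample.

\section{Surfaces and differential forms in $\M$}\label{s:calculus}

Throughout, $M$ is a complete connected smooth Riemannian manifold without boundary. We fix $o\in M$ and write $|x|$ for the distance from $o$ to $x$. We let $\M$ be the set of Borel probability measures on $M$ with finite second moment, with the distance $W_2$. It is a complete separable geodesic space, $W_2^2$ is jointly convex, and convergence in $\M$ means narrow convergence with uniformly integrable second moments, cf.\ \cite{ag}. We write $\mu(f):=\int f\,d\mu$ and $Xf:=df(X)$.

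\subsection{Tangent spaces and Lipschitz surfaces}\label{ss:tangent}

Let $\cc$ and $\Xc$ be the spaces of smooth compactly supported functions and vector fields on $M$. Let $L^2(\mu)$ be the Hilbert space of square integrable vector fields, with product $\langle\cdot,\cdot\rangle_\mu$ and norm $\|\cdot\|_\mu$. The tangent space $T_\mu\M$ is the closure of $\nabla\cc$ in $L^2(\mu)$. Its orthogonal complement is $\Kd$, and $\pi_\mu$ denotes the projection onto $T_\mu\M$.

We say that $v\in L^2(\mu)$ \emph{represents} a linear functional $\ell$ on $\cc$ if $\ell(f)=\mu(vf)$ for all $f$. Two representatives differ by an element of $\Kd$. If $|\ell(f)|\leq c\|\nabla f\|_\mu$ for all $f$, then $\ell$ has a unique representative in $T_\mu\M$, of norm at most $c$.

The following is the dual form of the description of Lipschitz curves by the continuity equation, cf.\ \cite[Theorem 8.3.1]{ags} and, for manifolds, \cite[Proposition 2.5]{erbar} or \cite{ag}.

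\begin{prop}\label{p:curves}
A curve $\sigma:[a,b]\to\M$ is $L$-Lipschitz iff, for each $f\in\cc$, the function $\sigma_t(f)$ is Lipschitz and $|\frac{d}{dt}\sigma_t(f)|\leq L\|\nabla f\|_{\sigma_t}$ for almost every $t$. In this case, for almost every $t$, the functional $f\mapsto\frac d{dt}\sigma_t(f)$ is represented by a vector of $T_{\sigma_t}\M$ whose norm is the metric derivative of $\sigma$.
\end{prop}

A \emph{Lipschitz $n$-surface} is a Lipschitz map $S:Q\to\M$, $u\mapsto S_u$, where $Q\subset\R^n$ is a box, \textit{i.e.} a product of compact intervals. Fix a countable set $\D\subset\cc$ which is dense for the seminorm $\|\nabla f\|_\infty$. Apply Rademacher's theorem to $S_u(f)$ for $f\in\D$. By density and Proposition \ref{p:curves}, at almost every $u$ all the functions $S_u(f)$, $f\in\cc$, are differentiable, and their partial derivatives are represented by vectors
$$\partial_iS\in T_{S_u}\M,\qquad \|\partial_iS\|_{S_u}\leq\Lip S.$$
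The functions $u\mapsto\|\partial_iS-\nabla f\|_{S_u}$ are measurable, since the norm can be computed by duality with $\nabla\D$.

We may also use smooth test functions $f$ with $|\nabla f|\leq C(1+|x|)$. Indeed, multiplying by cut-off functions at scale $R\to\infty$ and using dominated convergence, we see that $\nabla f\in T_\mu\M$ for all $\mu$ and that $S_u(f)$ is Lipschitz with partial derivatives $\langle\nabla f,\partial_iS\rangle_{S_u}$.

\subsection{Differential forms}

Let $U\subseteq\M$ be open.

\begin{definition}
A \emph{pseudo $k$-form} on $U$ is a family of bounded alternating $k$-linear maps $\omega_\mu:L^2(\mu)^k\to\R$, $\mu\in U$. It is a \emph{$k$-form} if $\omega_\mu$ vanishes whenever one argument lies in $\Kd$. Thus a $k$-form is a family of alternating maps on the spaces $T_\mu\M$, extended by means of $\pi_\mu$. We call $\omega$ \emph{locally bounded} if the operator norm $\|\omega_\mu\|$ is locally bounded. We call it \emph{continuous} if, in addition, $\mu\mapsto\omega_\mu(X_1,\dots,X_k)$ is continuous for all $X_i\in\Xc$.
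\end{definition}

A function $F$ is \emph{differentiable} at $\mu$, with gradient $\xi\in T_\mu\M$, if
\begin{equation}\label{e:diff}
\limsup_{\nu\to\mu}\frac{|F(\nu)-F(\mu)-\nu(f)+\mu(f)|}{W_2(\mu,\nu)}\leq\|\xi-\nabla f\|_\mu\qquad\mbox{for all }f\in\cc.
\end{equation}
We then write $XF=dF(X):=\langle\xi,X\rangle_\mu$. On $\R^D$, Taylor's formula for $f$ along an optimal plan shows that this is equivalent to the definition in \cite[Section 4.2]{gkp}. Letting $\nabla f\to\xi$ in Equation \ref{e:diff} gives the \emph{chain rule}: if $S$ is Lipschitz, all the functions $S_u(f)$ are differentiable at $u$ with partial derivatives represented by $v_i$, and $F$ is differentiable at $S_u$, then $F\circ S$ is differentiable at $u$ with partial derivatives $dF(v_i)$.

\begin{definition}\label{d:d}
A pseudo $k$-form $\omega$ is \emph{differentiable} if the following hold.

(i) For all $X_i\in\Xc$ the function $\omega(X_1,\dots,X_k)$ is differentiable on $U$.

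(ii) For each $\mu$, the expression
\begin{equation}\label{e:cartan}
\sum_{i=0}^k(-1)^iX_i\,\omega(\dots,\hat X_i,\dots)+\sum_{i<j}(-1)^{i+j}\omega([X_i,X_j],\dots,\hat X_i,\dots,\hat X_j,\dots)
\end{equation}
is bounded by $c_\mu\prod\|X_i\|_\mu$ for $X_0,\dots,X_k\in\nabla\cc$.

The $(k+1)$-form which agrees with this expression on gradients is denoted $d\omega$. We call $\omega$ \emph{closed} if $d\omega=0$.
\end{definition}

For $k=1$ and $M=\R^D$ this is the definition of \cite{gkp}. Examples in every degree are the forms $F_0\,dF_1\wedge\dots\wedge dF_k$ with $F_i(\mu)=\mu(f_i)$, $f_i\in\cc$. A locally bounded differentiable form is continuous.

Let $\mu_j\to\mu$. We say that $v_j\in L^2(\mu_j)$ converges \emph{strongly} to $v\in L^2(\mu)$ if for each $\e>0$ there is $X\in\Xc$ with $\|v-X\|_\mu<\e$ and $\limsup\|v_j-X\|_{\mu_j}<\e$. This notion, a variant of that in \cite[Section 5.4]{ags}, is compatible with sums and implies convergence of the norms.

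\begin{lemma}\label{l:strong}
(i) Suppose $\limsup\|v_j\|_{\mu_j}\leq\|v\|_\mu$ and $\langle v_j,X\rangle_{\mu_j}\to\langle v,X\rangle_\mu$ for all $X\in\Xc$. Then $v_j\to v$ strongly. If $v\in T_\mu\M$, it is enough to test with $X\in\nabla\D$.

(ii) If $\omega$ is continuous and $v^i_j\to v^i$ strongly for each $i$, then $\omega_{\mu_j}(v_j^1,\dots,v_j^k)\to\omega_\mu(v^1,\dots,v^k)$.
\end{lemma}

\begin{proof}
Expanding the square gives $\limsup\|v_j-X\|_{\mu_j}\leq\|v-X\|_\mu$ for each test field $X$, which proves (i). For (ii), replace the arguments by fixed smooth fields. By local boundedness the error is $O(\e)$.
\end{proof}

For a continuous $k$-form $\omega$ and a Lipschitz surface $S$, the pull-back $S^*\omega$ has coefficients $\omega_{S_u}(\partial_{i_1}S,\dots,\partial_{i_k}S)$. These are bounded. They are measurable because $\partial_iS$ can be approximated uniformly by measurable maps with values in $\nabla\D$. If $\dim Q=k$ we set $\int_S\omega:=\int_QS^*\omega$. If $\dim Q=k+1$ we let $\int_{\partial S}\omega$ be the sum of the integrals over the restrictions of $S$ to the oriented faces of $Q$.

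\section{Lipschitz maps into $\M$}\label{s:lipschitz}

The curve $(1-t)\delta_x+t\delta_y$ has infinite length if $x\neq y$, because there is no mass between $x$ and $y$ to carry the flow. In this section we supply that mass.

\subsection{Mixing measures along geodesics}

Given $\mu,\nu\in\M$ and a constant speed geodesic $\sigma:[0,1]\to\M$ between them, we call $m:=\int_0^1\sigma_t\,dt$ a \emph{bridge} between $\mu$ and $\nu$. By convexity $W_2(m,\mu)\leq W_2(\mu,\nu)$. By Proposition \ref{p:curves} and H\"older's inequality, the oscillation of $\sigma_t(f)$ is at most $W_2(\mu,\nu)\|\nabla f\|_m$. Hence
\begin{equation}\label{e:bridge}
|m(f)-\nu(f)|,\ \ |\mu(f)-\nu(f)|\ \leq\ W_2(\mu,\nu)\,\|\nabla f\|_m.
\end{equation}

\begin{lemma}\label{l:mix}
Let $q_i\geq0$ be smooth functions on a Riemannian manifold, with locally finite supports and $\sum q_i^2=1$. Let $\mu_i\in\M$, and let $m_{ij}=m_{ji}$ be a bridge between $\mu_i$ and $\mu_j$. Set
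$$\Phi_y:=\sum_{i,j}q_i^2(y)\,q_j^2(y)\,m_{ij}\in\M,$$
and let $\Delta(y)$ be the diameter of $\{\mu_i:q_i(y)>0\}$. Then $W_2(\Phi_y,\mu_i)\leq2\Delta(y)$ whenever $q_i(y)>0$. Moreover, for $f\in\cc$,
\begin{gather}
d\bigl(\Phi(f)\bigr)=4\sum_{i,j}\bigl(m_{ij}(f)-\mu_j(f)\bigr)\,q_iq_j^2\,dq_i,\label{e:mix1}\\
\bigl|d\bigl(\Phi(f)\bigr)\bigr|\leq4\Delta\,\Bigl(\sum_i|dq_i|^2\Bigr)^{1/2}\|\nabla f\|_\Phi.\label{e:mix2}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from convexity. By symmetry, $d(\Phi(f))=4\sum m_{ij}(f)\,q_iq_j^2\,dq_i$. Since $\sum_iq_i\,dq_i=0$ we may subtract $\mu_j(f)$, which gives Equation \ref{e:mix1}. By Equation \ref{e:bridge}, the $(i,j)$ term of that sum is at most $\Delta\cdot q_j|dq_i|\cdot q_iq_j\|\nabla f\|_{m_{ij}}$. The Cauchy--Schwarz inequality now gives Equation \ref{e:mix2}.
\end{proof}

\subsection{An extension theorem}

\begin{theorem}\label{t:ext}
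Let $A\subset\R^n$ be closed and non-empty. Every $L$-Lipschitz map $S:A\to\M$ has a $C_nL$-Lipschitz extension to $\R^n$, where $C_n$ depends only on $n$.
\end{theorem}

\begin{proof}
Write $\delta(y):=\dist(y,A)$. The Whitney decomposition of $\R^n\setminus A$, cf.\ \cite[Chapter VI]{stein}, provides functions $q_i$ as in Lemma \ref{l:mix} and points $a_i\in A$ such that $\sum|dq_i|^2\leq C\delta^{-2}$, and $|y-a_i|\leq C\delta(y)$ whenever $q_i(y)>0$. Take $\mu_i:=S_{a_i}$ and extend $S$ by $\Phi$. Then $\Delta\leq CL\delta$. By Equation \ref{e:mix2} and Proposition \ref{p:curves}, $\Phi$ is $CL$-Lipschitz along segments which avoid $A$. The first claim of Lemma \ref{l:mix} gives $W_2(\Phi_y,S_a)\leq CL|y-a|$ for all $y\notin A$ and $a\in A$, which takes care of segments meeting $A$.
\end{proof}

\section{Stokes' formula}\label{s:stokes}

In Sections \ref{ss:smooth} to \ref{ss:general}, $\omega$ is a differentiable $k$-form on $U$ such that $\omega$ and $d\omega$ are locally bounded. Surfaces have dimension $n:=k+1$ and coordinates $u_0,\dots,u_k$. Their images are compact, so after shrinking $U$ we may assume that $\|\omega\|\leq K$ and $\|d\omega\|\leq K$ on $U$. We first prove the inequality
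\begin{equation}\label{e:flat}
\Bigl|\int_{\partial S}\omega\Bigr|\leq K\int_Q\prod_{i=0}^k\|\partial_iS\|_{S_u}\,du.
\end{equation}
Unlike Stokes' formula, it passes to limits without any continuity of $d\omega$. We then recover the formula by a blow-up argument.

\subsection{Smooth surfaces}\label{ss:smooth}

We call a Lipschitz surface $S$ \emph{smooth} if there are vector fields $X_i(u)$, smooth in $(u,x)$ and supported in a fixed compact set, such that $\partial_i(S_u(f))=S_u(X_i(u)f)$ for all $u$ and all $f\in\cc$.

\begin{lemma}\label{l:smooth}
Let $S:Q\to U$ be smooth. Then $S^*\omega$ is differentiable at every point, and $d(S^*\omega)=S^*d\omega$ at each $u$ such that all $X_i(u)$ lie in $\nabla\cc$. If they do so for every $u$, then Equation \ref{e:flat} holds.
\end{lemma}

\begin{proof}
We have $\partial_j\partial_i(S(f))=S(X_jX_if+(\partial_jX_i)f)$. This is symmetric in $i,j$, so, as in \cite[Section 5.1]{gkp},
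\begin{equation}\label{e:structure}
\partial_jX_i-\partial_iX_j-[X_i,X_j]\in\operatorname{Ker}(div_{S_u}).
\end{equation}
The coefficients of $S^*\omega$ are $\omega_{S_u}(\dots,\hat X_i(u),\dots)$. Expand $X_l(u+h)=X_l(u)+\sum_j h_j\partial_jX_l(u)+o(|h|)$, uniformly on $M$. The remainder contributes $o(|h|)$ since $\omega$ is bounded. To the linear terms we apply the continuity of $\omega$, and to the constant term the chain rule. Thus the coefficients are differentiable, and the coefficient of $d(S^*\omega)$ is
$$\sum_i(-1)^iX_i\,\omega(\dots,\hat X_i,\dots)+\sum_{i<j}(-1)^{i+j}\omega(\partial_jX_i-\partial_iX_j,\dots,\hat X_i,\dots,\hat X_j,\dots).$$
By Equation \ref{e:structure} this equals the expression \ref{e:cartan}, which proves the first claim.

For the second we use Goursat's argument. The function $g:=K\prod\|X_i\|_{S_u}$ is continuous and $|d(S^*\omega)|\leq g$. Suppose $|\int_{\partial Q}S^*\omega|>\int_Q(g+\e)$ for some $\e>0$. Repeated bisection gives nested boxes, similar to $Q$, which satisfy the same inequality and shrink to a point $u$. Differentiability at $u$ then yields $|d(S^*\omega)(u)|\geq g(u)+\e$, a contradiction.
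\end{proof}

\subsection{Approximation of Lipschitz surfaces}

\begin{prop}\label{p:flat}
Equation \ref{e:flat} holds for every Lipschitz surface $S:Q\to U$.
\end{prop}

\begin{proof}
Say that $S^j\to S$ \emph{strongly} if the convergence is uniform, the Lipschitz constants are bounded, and the partial derivatives converge strongly almost everywhere, both for the maps themselves and for their restrictions to the faces of $Q$. By Lemma \ref{l:strong} and dominated convergence, Equation \ref{e:flat} passes to strong limits. We make three successive reductions.

\emph{Step 1: smoothing in $u$.} Extend $S$ to $\R^n$ by composing with the nearest point projection onto $Q$, and replace $Q$ by a box containing it in its interior. This changes neither side of Equation \ref{e:flat}, and near each face $S$ is now independent of the normal variable. Let $\kappa_\e$ be a compactly supported product mollifier and set $S^\e:=\kappa_\e*S$. By the Cauchy--Schwarz inequality,
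$$|\partial_i(S^\e(f))|=|\kappa_\e*\partial_i(S(f))|\leq\bigl(\kappa_\e*\|\partial_iS\|_S^2\bigr)^{1/2}\|\nabla f\|_{S^\e}.$$
By Lemma \ref{l:strong} (i), $\partial_iS^\e\to\partial_iS$ strongly at the common Lebesgue points of $\|\partial_iS\|_S^2$ and of $\partial_i(S(f))$, $f\in\D$. On each face $S^\e$ is the mollification of the restriction of $S$, so the same argument applies there. Thus $S^\e\to S$ strongly.

We may therefore assume that $u\mapsto S_u$ is smooth for the total variation norm, and that $S_u\leq\lambda$ for a fixed finite measure $\lambda$ with finite second moment. The vectors $\partial_iS$ now exist at every point.

\emph{Step 2: compact support.} Let $\chi:M\to[0,1]$ be smooth, equal to $1$ for $|x|\leq R$ and to $0$ for $|x|\geq2R$, with $|\nabla\chi|\leq2/R$. Let $A_R:=\{R<|x|<2R\}$. Choose bridges $m_x$ between $\delta_o$ and $\delta_x$, measurably in $x$, and set
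$$\tau:=\int_{A_R}m_x\,d\lambda(x),\qquad S^R_u:=\frac{\chi S_u+(1-S_u(\chi))\delta_o+\tau}{1+\lambda(A_R)}.$$
Since $\int_{|x|>R}|x|^2d\lambda\to0$, we have $S^R\to S$ uniformly as $R\to\infty$. Writing $v:=\partial_iS$,
$$(1+\lambda(A_R))\,\partial_i(S^R(f))=S(\chi\,vf)+S\bigl((f-f(o))\,v\chi\bigr).$$
For fixed $f$ this tends to $S(vf)$. By Equation \ref{e:bridge}, $\int_{A_R}|f-f(o)|^2d\lambda\leq4R^2\|\nabla f\|_\tau^2$. Hence
$$\|\partial_iS^R\|_{S^R}\leq\|v\|_S+4\|1_{A_R}v\|_S.$$
The last term is bounded and tends to zero for every $u$, so $S^R\to S$ strongly. We may thus also assume that all $S_u$ are supported in one compact set.

\emph{Step 3: smoothing in $x$.} We average over diffeomorphisms, as in \cite{derham}. Let $M'$ be a compact connected smooth domain containing the supports in its interior, with $M'=M$ if $M$ is compact. Let $\mathrm{vol}'$ be its normalized volume. Choose $Y_1,\dots,Y_N\in\Xc$ spanning the tangent spaces along $M'$, and let $\phi_z$ be the time one flow of $\sum z_lY_l$. With $\kappa_\e$ a mollifier on $\R^N$, set
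$$S^\e_u:=(1-\e)\int\phi_{z\#}S_u\;\kappa_\e(z)\,dz+\e\,\mathrm{vol}'.$$
Since $\Lip\phi_z\leq1+C|z|$ for small $z$, we have $\|\partial_iS^\e\|_{S^\e}\leq(1+C\e)\|\partial_iS\|_S$. Lemma \ref{l:strong} (i) again gives $S^\e\to S$ strongly.

The maps $z\mapsto\phi_z(x)$, $x\in M'$, are submersions near $z=0$. For small $\e$ it follows that $S^\e_u=\rho(u,\cdot)\,\mathrm{vol}'$, with $\rho$ smooth and positive on $Q\times M'$. Solve $-div(\rho\nabla f_i)=\partial_i\rho$ on $M'$, with Neumann boundary condition and zero mean. The solutions are smooth on $Q\times M'$, and we extend them to smooth compactly supported functions on $Q\times M$. Then $S^\e$ is a smooth surface with $X_i=\nabla f_i$, and Lemma \ref{l:smooth} applies.
\end{proof}

\subsection{Stokes' formula for Lipschitz surfaces}\label{ss:general}

\begin{theorem}[Stokes' formula]\label{t:stokes}
Let $M$ be a complete connected Riemannian manifold, $U\subseteq\M$ an open set and $k\geq0$. Let $\omega$ be a differentiable $k$-form on $U$ such that $\omega$ and $d\omega$ are locally bounded. Then, for every Lipschitz $(k+1)$-surface $S:Q\to U$, the form $S^*d\omega$ is bounded and measurable, and
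$$\int_Sd\omega=\int_{\partial S}\omega.$$
\end{theorem}

\begin{proof}
We may assume that $Q$ is a cube. For a cube $P\subseteq Q$ set $\Theta(P):=\int_{\partial(S|_P)}\omega$. This is additive under subdivision, and $|\Theta(P)|\leq K(\Lip S)^n|P|$ by Proposition \ref{p:flat}. It suffices to show that, for almost every $u$,
\begin{equation}\label{e:density}
\Theta(P)/|P|\to d\omega_{S_u}(\partial_0S,\dots,\partial_kS)\qquad\mbox{as $P\ni u$ shrinks to $u$.}
\end{equation}
Indeed, the theorem then follows by applying dominated convergence to the step functions $\sum_P1_P\,\Theta(P)/|P|$ of the dyadic subdivisions of $Q$.

Take an interior point at which the $\partial_iS$ exist and which is a Lebesgue point of all the functions $\|\partial_iS-\nabla f\|_S$, $f\in\D$. Translate it to $0$ and set $\mu:=S_0$, $v_i:=\partial_iS(0)$. Below, $C$ depends only on $n$ and $\Lip S$. Given $\e\in(0,1)$, choose $f_i\in\D$ with $\|v_i-\nabla f_i\|_\mu<\e$. Let $\phi_u$ be the time one flow of $\sum u_i\nabla f_i$ and set
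\begin{equation}\label{e:model}
T_u:=\phi_{u\#}\mu.
\end{equation}
This is a smooth surface, with $X_i(u)=(\partial_i\phi_u)\circ\phi_u^{-1}$ and $X_i(0)=\nabla f_i$. It is $C$-Lipschitz near $0$.

We claim that $W_2(S_u,T_u)\leq C\e|u|$ for small $u$. The map $R_u:=(\phi_u^{-1})_\#S_u$ is Lipschitz and
$$\partial_i(R_u(g))=S_u\bigl((\partial_iS-X_i(u))(g\circ\phi_u^{-1})\bigr),\qquad g\in\cc.$$
By Proposition \ref{p:curves}, the Lipschitz function $\psi(u):=W_2(R_u,\mu)$ therefore satisfies
$$|\partial_i\psi(u)|\leq\Lip(\phi_u^{-1})\bigl(\|\partial_iS-\nabla f_i\|_{S_u}+\|X_i(u)-\nabla f_i\|_\infty\bigr)$$
almost everywhere. The right hand side is bounded and $0$ is a Lebesgue point of it. So the mean of $|\nabla\psi|^{2n}$ over small balls centred at $0$ is at most $(C\e)^{2n}$. As $\psi(0)=0$, Morrey's inequality gives $\psi(u)\leq C\e|u|$ for small $u$. Since $\Lip\phi_u\to1$, the claim follows.

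Now let $P\ni0$ be a cube of small side $r$. Define $H$ to be $S$ on $\{0\}\times P$ and $T$ on $\{\e r\}\times P$. By the claim $H$ is $C$-Lipschitz. By Theorem \ref{t:ext} it extends to a $C$-Lipschitz map on $[0,\e r]\times P$, which takes values in $U$ if $r$ is small. The integrals of $\omega$ over the boundaries of the oriented faces of $H$ sum to zero. Each lateral face has volume $\e r^n$, so Proposition \ref{p:flat} gives
$$\Bigl|\Theta(P)-\int_{\partial(T|_P)}\omega\Bigr|\leq CK\e r^n.$$
By Lemma \ref{l:smooth} applied at $u=0$,
$$r^{-n}\int_{\partial(T|_P)}\omega\to d\omega_\mu(\nabla f_0,\dots,\nabla f_k)\qquad\mbox{as }r\to0.$$
This limit is within $CK\e$ of $d\omega_\mu(v_0,\dots,v_k)$. Letting $\e\to0$ proves Equation \ref{e:density}.
\end{proof}

\begin{corollary}\label{c:exact}
Let $\Lambda$ be a closed locally bounded differentiable 1-form on $\M$ or, more generally, a continuous 1-form with $\int_{\partial S}\Lambda=0$ for all Lipschitz 2-surfaces $S$. Then there is a locally Lipschitz function $F$ on $\M$ such that
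$$F(\sigma_1)-F(\sigma_0)=\int_\sigma\Lambda$$
for every Lipschitz curve $\sigma:[0,1]\to\M$. At each point where $\mu\mapsto\|\Lambda_\mu\|$ is upper semicontinuous, $F$ is differentiable and $dF=\Lambda$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:ext} every Lipschitz loop bounds a Lipschitz surface. So, by Theorem \ref{t:stokes}, $\int_\sigma\Lambda$ depends only on the endpoints of $\sigma$. This defines $F$, and integration along geodesics shows that $F$ is locally Lipschitz. Write $\Lambda_\nu=\langle A_\nu,\cdot\rangle_\nu$ with $A_\nu\in T_\nu\M$. If $\|\Lambda\|$ is upper semicontinuous at $\mu$, then so is
$$\|A_\nu-\nabla f\|_\nu^2=\|\Lambda_\nu\|^2-2\Lambda_\nu(\nabla f)+\|\nabla f\|_\nu^2.$$
Integrating along geodesics from $\mu$ gives Equation \ref{e:diff} with $\xi=A_\mu$.
\end{proof}

\subsection{Closed pseudo 1-forms}

For $\x\in M^N$ set $\mu_\x:=\frac1N\sum\delta_{x_i}$. The next result answers the question raised at the end of \cite[Section 5.6]{gkp}.

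\begin{theorem}\label{t:pseudo}
Assume $\dim M\geq2$ or $M=\R$. Let $\bar\Lambda$ be a closed locally bounded differentiable pseudo 1-form on $\M$, and let $\theta_x:=\bar\Lambda_{\delta_x}$ be the induced 1-form on $M$. Then $\theta$ is closed, and $\bar\Lambda$ is a 1-form iff $\theta$ is exact. In particular, if $H^1(M;\R)=0$ then $\bar\Lambda$ is a 1-form and Corollary \ref{c:exact} applies to it.
\end{theorem}

\begin{proof}
On $\R$ we have $\Kd=0$ and there is nothing to prove, so assume $\dim M\geq2$. Give $M^N$ the product metric divided by $N$, and let $M^N_*$ be the set of $N$-tuples of distinct points. On $M^N_*$ we have $T_\x M^N=L^2(\mu_\x)$, so $\bar\Lambda$ induces a 1-form $\beta$. Each $X\in\Xc$ induces a field $\tilde X$ on $M^N$, compatibly with brackets, and the fields induced by gradients provide local frames on $M^N_*$. By the chain rule $\beta$ is differentiable and $d\beta=0$. By Goursat's argument it is closed in the sense of distributions. For $N=1$ this shows that $\theta$ is closed. If $\bar\Lambda$ is a 1-form, $\theta$ is exact by Corollary \ref{c:exact}.

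Conversely, assume $\theta$ is exact. The form $\beta$ is locally bounded on $M^N$, and $M^N\setminus M^N_*$ is a finite union of submanifolds of codimension at least two. Using cut-off functions whose gradients tend to zero in $L^1_{loc}$, we see that $\beta$ is closed on all of $M^N$. It thus has local Lipschitz primitives. Along the flow of $\tilde X$ these have derivative $\bar\Lambda_{\mu_\x}(X)$. This holds on $M^N_*$, and in integrated form it extends to $M^N$ by continuity. In particular, on the diagonal $\{(x,\dots,x)\}$ they restrict to primitives of $\theta$.

The class of $\beta$ in $H^1(M^N;\R)=H^1(M;\R)^N$ is invariant under permutations, and the sum of its components is $[\theta]=0$. So $\beta$ has a global primitive $g$. It is symmetric, since a permutation changes it by a constant and fixes the diagonal.

Fix $\mu$, and choose $r,K$ with $\|\bar\Lambda\|\leq K$ on $B(\mu,3r)$. Let $\mu_\x,\mu_\y\in B(\mu,r)$. By Birkhoff's theorem we can permute $\y$ so that its distance from $\x$ is $W_2(\mu_\x,\mu_\y)$. Following a geodesic of $M^N$ we get $|g(\y)-g(\x)|\leq KW_2(\mu_\x,\mu_\y)$. Let $\phi_t$ be the flow of $X\in\Xc$, take $y_i=\phi_t(x_i)$ and let $\mu_\x\to\mu$, with $N\to\infty$. For small $t>0$ we obtain
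$$\Bigl|\int_0^t\bar\Lambda_{\phi_{s\#}\mu}(X)\,ds\Bigr|\leq KW_2(\mu,\phi_{t\#}\mu).$$
Now $\frac d{ds}\mu(f\circ\phi_s)=\mu(X(f\circ\phi_s))$ is at most $\|\pi_\mu X\|_\mu\Lip(\phi_s)\|\nabla f\|_{\phi_{s\#}\mu}$ in absolute value. By Proposition \ref{p:curves}, $W_2(\mu,\phi_{t\#}\mu)\leq(t+o(t))\|\pi_\mu X\|_\mu$. Hence $|\bar\Lambda_\mu(X)|\leq K\|\pi_\mu X\|_\mu$. By density this holds on $L^2(\mu)$, so $\bar\Lambda_\mu$ vanishes on $\Kd$.
\end{proof}

\subsection{Discussion}

We now compare these results with \cite{gkp}, taking $M=\R^D$. First, the restriction to forms in Theorem \ref{t:stokes} cannot be dropped.

\begin{example}
On $\R^2$ let $\bar\Lambda_\mu:=\langle Jx,\cdot\rangle_\mu$, where $J$ is rotation by $\pi/2$. Then $\|d\bar\Lambda\|\leq2$. Rotating the uniform measure on the $N$-th roots of unity through the angle $2\pi/N$ gives a loop $\sigma$ of length $2\pi/N$, with $\int_\sigma\bar\Lambda=2\pi/N$. By Theorem \ref{t:ext} it bounds a surface $S:[0,1]^2\to\M$ with $\Lip S\leq C/N$, so that $|S^*d\bar\Lambda|\leq 2C^2/N^2$. Thus Green's formula fails for $\bar\Lambda$ when $N$ is large.
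\end{example}

In \cite[Section 5.2]{gkp}, regularity of $\bar\Lambda_\mu=\langle\bar A_\mu,\cdot\rangle_\mu$ requires, for each $\mu$, a matrix field $B_\mu\in L^\infty(\mu)$ such that
\begin{equation}\label{e:regular}
\int|\bar A_\nu(y)-\bar A_\mu(x)-B_\mu(x)(y-x)|^2\,d\gamma(x,y)=o(W_2^2(\mu,\nu))
\end{equation}
as $\nu\to\mu$, for all optimal plans $\gamma$ between $\mu$ and $\nu$.

\begin{prop}\label{p:affine}
If Equation \ref{e:regular} holds for all $\mu$, there are a matrix $B$ and a vector $b$ such that $\bar A_\mu(x)=Bx+b$ in $L^2(\mu)$ for all $\mu$.
\end{prop}

\begin{proof}
For $\y$ close to $\x\in(\R^D)^N$, matching $x_i$ with $y_i$ is optimal. So, as observed in \cite[Section 5.5]{gkp}, the map $\x\mapsto\bar A_{\mu_\x}(x_i)$ is everywhere differentiable, with zero derivative in $x_j$ for $j\neq i$. It therefore equals $A(x_i)$, where $A(x):=\bar A_{\delta_x}(x)$. Now take $\mu=\delta_0$, $\nu=(1-\frac1N)\delta_0+\frac1N\delta_y$ and $B:=B_{\delta_0}(0)$. Equation \ref{e:regular} reads $\frac1N|A(y)-A(0)-By|^2=o(\frac1N)$, so $A$ is affine. For general $\mu$, apply Equation \ref{e:regular} with $\nu=\mu_\x\to\mu$.
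\end{proof}

If $B$ is symmetric then $\bar\Lambda$ is a closed 1-form with continuous norm, and Theorem \ref{t:stokes} and Corollary \ref{c:exact} apply. If $B$ is antisymmetric and $b=0$, consider the annulus $S_{s,t}=(s\,Id)_\#\sigma_t$. There $\bar\Lambda(\partial_sS)=0$, $\bar\Lambda(\partial_tS)=s^2\bar\Lambda(\dot\sigma_t)$ and $d\bar\Lambda(\partial_sS,\partial_tS)=2s\bar\Lambda(\dot\sigma_t)$, so Green's formula is immediate. By linearity we recover the main theorem of \cite{gkp} and its corollary on exactness.

\section{The de Rham cohomology of $\M$}\label{s:derham}

\subsection{The de Rham complex}

As usual for forms of low regularity, cf.\ \cite{whitney}, we obtain a complex by taking Stokes' formula as the definition of $d$.

\begin{definition}
Let $\Omega^k(U)$ be the space of continuous $k$-forms $\omega$ on $U$ for which there is a continuous $(k+1)$-form $\eta$ with $\int_{\partial S}\omega=\int_S\eta$ for all Lipschitz $(k+1)$-surfaces $S$ in $U$. We write $d\omega:=\eta$.
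\end{definition}

Testing on small pieces of the surfaces in Equation \ref{e:model} shows that $\eta$ is unique. Since the boundary of a boundary vanishes, $\eta\in\Omega^{k+1}(U)$ and $d\eta=0$. We denote the cohomology of this complex by $H^k_{dR}(U)$. By Theorem \ref{t:stokes}, $\Omega^k(U)$ contains every locally bounded differentiable form with continuous exterior derivative, in particular every closed one, and the two meanings of $d$ agree. Corollary \ref{c:exact} shows that $H^1_{dR}(\M)=0$ for every $M$.

Fix a smooth function $\varrho$ on $M$ with $|x|+1\leq\varrho\leq|x|+2$ and $|\nabla\varrho|\leq2$.

\begin{lemma}\label{l:fine}
On any open subset of $\M$, the spaces $\Omega^k(U)$ form a fine sheaf.
\end{lemma}

\begin{proof}
Subdivision of boxes shows that the definition is local, so we have a sheaf. Call $F$ \emph{cylindrical} if $F(\mu)=g(\mu(f_1),\dots,\mu(f_N))$ with $g$ smooth and $f_l\in\cc\cup\{\varrho^2\}$. These functions generate the topology of $\M$. Given an open cover, we can thus choose a sequence of cylindrical functions $0\leq F_j\leq1$, each supported in a member of the cover, such that every covered point has a neighbourhood on which some $F_j$ equals $1$. Then $F_j\prod_{l<j}(1-F_l)$ is a locally finite partition of unity.

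It remains to check that $F\omega\in\Omega^k(U)$ for $F$ cylindrical and $\omega\in\Omega^k(U)$. Let $dF:=\sum\partial_lg\,\langle\nabla f_l,\cdot\rangle_\mu$, a continuous 1-form. Extend a surface $S:Q\to U$ to $\R^{k+1}$ by projection onto $Q$. Stokes' formula on all boxes gives $d(S^*\omega)=S^*d\omega$ in the sense of distributions. By Section \ref{ss:tangent}, $F\circ S$ is Lipschitz with differential $S^*dF$. So $d(S^*(F\omega))=S^*(dF\wedge\omega+F\,d\omega)$. This gives Stokes' formula for $F\omega$ on almost every box containing $Q$, and for such a box both sides are the same as for $Q$.
\end{proof}

\subsection{A local contraction}

Recall from \cite{ls} that $M$ has \emph{finite Nagata dimension} if there are constants $c,N$ such that, for each $s>0$, $M$ has a cover by sets of diameter at most $cs$ with the property that each set of diameter at most $s$ meets at most $N$ of them. Doubling spaces and homogeneous Hadamard manifolds have this property \cite{ls}. In particular so do $\R^D$, compact manifolds and manifolds of non-negative Ricci curvature.

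Take bump functions $\psi_a$ equal to $1$ on the members of such a cover and supported in their $s/3$-neighbourhoods, with $|\nabla\psi_a|\leq C/s$, and divide them by $(\sum\psi_a^2)^{1/2}$. For each $l\in\mathbb Z$, a suitable $s$ gives smooth functions $q^l_a\geq0$ with locally finite supports and
\begin{equation}\label{e:partition}
\sum_a(q^l_a)^2=1,\qquad\operatorname{diam}\operatorname{supp}q_a^l\leq2^l,\qquad\sum_a|dq_a^l|^2\leq C4^{-l}.
\end{equation}
This is the only consequence of the hypothesis that we use.

\begin{lemma}\label{l:contraction}
Assume $M$ has finite Nagata dimension. Let $\bar\mu\in\M$ and $r>0$. There is a map $G:[0,2]\times\M\to\M$, Lipschitz on bounded sets, such that $G_0=Id$, $G_2$ is constant and $W_2(G_t\bar\mu,\bar\mu)<r$ for all $t$. Furthermore, for $t\neq0,1,2$ there are linear maps $E_{t,\mu}:\R\oplus L^2(\mu)\to L^2(G_t\mu)$ with the following properties.

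(i) Their norms are uniformly bounded for $\mu$ in bounded sets, and they map $\{0\}\oplus\Kd$ into $\operatorname{Ker}(div_{G_t\mu})$.

(ii) For any Lipschitz surface $S$, the vectors $E(1,0)$ and $E(0,\partial_iS)$ represent the partial derivatives of $(t,u)\mapsto G_tS_u$ almost everywhere.

(iii) For $a\in\R$ and $X\in\Xc$, the map $(t,\mu)\mapsto E_{t,\mu}(a,X)$ is strongly continuous.
\end{lemma}

\begin{proof}
\emph{Step 1: contracting the Dirac masses.} Choose smooth $\theta_l\geq0$ on $(0,\infty)$, supported in $[2^{l-1},2^{l+1}]$, with $\sum\theta_l^2=1$ and $|\theta_l'|\leq C2^{-l}$. For $i=(l,a)$ set $q_i(s,x):=\theta_l(s)q_a^l(x)$. By Equation \ref{e:partition}, $\sum|dq_i|^2\leq C/s^2$ on $(0,\infty)\times M$. Pick $x_i\in\operatorname{supp}q_a^l$. Let $\mu_i:=\delta_o$ if $|x_i|\leq3\cdot2^l$, and $\mu_i:=\delta_{x_i}$ otherwise.

If $q_i(s,x)>0$ then $W_2(\mu_i,\delta_x)\leq8s$. If in addition $s\geq|x|$, then $\mu_i=\delta_o$. By Lemma \ref{l:mix} and Proposition \ref{p:curves}, the mixture $\Phi$ extends to a Lipschitz map $[0,\infty)\times M\to\M$ with
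$$\Phi_{0,x}=\delta_x,\qquad\Phi_{s,x}=\delta_o\quad\mbox{for }s\geq|x|.$$

\emph{Step 2: the map $G$.} For $\e\in(0,1)$ choose a smooth function $\rho$ with $\e\leq\rho\leq\varrho$ and $|\nabla\rho|\leq C$, equal to $\e$ where $\varrho\leq1/\e$ and to $\varrho$ where $\varrho\geq2/\e$. For $t\in[0,1]$ set
$$G_t\mu:=\int\Phi_{t\rho(x),x}\,d\mu(x).$$
By convexity, $W_2(G_t\mu,G_{t'}\nu)\leq CW_2(\mu,\nu)+C|t-t'|\,\mu(\rho^2)^{1/2}$. We fix $\e$ so small that $C\bar\mu(\rho^2)^{1/2}<r/2$.

Since $\Phi_{\rho(x),x}=\delta_o$ outside a compact set, we can write $G_1\mu=\sum_b\mu(c^b)\,m^b$, a finite sum. Here the $c^b$ are bounded continuous functions and each $m^b$ is a bridge between two Dirac masses, possibly equal. Let $\bar m$ be the mean of the $m^b$ and of bridges from $\delta_o$ to all their endpoints. By Equation \ref{e:bridge}, each of these measures $m$ satisfies $|m(f)-f(o)|\leq C'\|\nabla f\|_{\bar m}$ for some constant $C'$.

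Set $\bar\nu:=(1-\eta)G_1\bar\mu+\eta\bar m$, with $\eta>0$ so small that $W_2(\bar\nu,\bar\mu)<r$. Then each functional $\bar\nu-m^b$ is represented by some $e^b\in L^2(\bar\nu)$. For $t=1+\tau\in[1,2]$ set
$$G_t\mu:=(1-\tau^2)\,G_1\mu+\tau^2\bar\nu.$$
This is Lipschitz in $\mu$ by convexity. It is Lipschitz in $t$ by Proposition \ref{p:curves}, because its derivative is $2\tau(\bar\nu-G_1\mu)$ and $\tau\|\nabla f\|_{\bar\nu}\leq\|\nabla f\|_{G_t\mu}$. Convexity also gives $W_2(G_t\bar\mu,\bar\mu)<r$.

\emph{Step 3: the maps $E$.} From now on $q_i$ denotes the function $q_i(t\rho(x),x)$ on $(0,1]\times M$. For $\gamma=(i,j)$ set $c_\gamma:=q_i^2q_j^2$ and $\beta_\gamma:=4q_iq_j^2\,dq_i$. Let $e_\gamma\in L^2(m_\gamma)$ represent $m_{ij}-\mu_j$, with norm at most $W_2(\mu_i,\mu_j)$. We view $\xi=(a,v)$ as the field $a\partial_t+v$ along $\{t\}\times M$, and for $t<1$ we define
$$E_{t,\mu}\xi:=\sum_\gamma\mu(\beta_\gamma(\xi))\;e_\gamma\,\frac{dm_\gamma}{d(G_t\mu)},$$
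omitting the terms with $\mu(c_\gamma)=0$. Recall that $G_t\mu=\sum\mu(c_\gamma)m_\gamma$. Two applications of the Cauchy--Schwarz inequality show that the sum over any set $I$ of indices has squared norm at most
\begin{equation}\label{e:tail}
\begin{split}
\sum_{I}\frac{\mu(\beta_\gamma(\xi))^2}{\mu(c_\gamma)}\|e_\gamma\|^2_{m_\gamma}
&\leq16\sum_I\mu\bigl(q_j^2\,dq_i(\xi)^2\bigr)\|e_\gamma\|_{m_\gamma}^2\\
&\leq C\int_{M_I}(a^2\rho^2+|v|^2)\,d\mu.
\end{split}
\end{equation}
Here $M_I$ is the set where $c_\gamma(t,\cdot)>0$ for some $\gamma\in I$. In the last inequality we used the bounds of Step 1 and the fact that $dq_i=0$ where $q_i=0$.

For $t=1+\tau\in(1,2)$ we define, with $\beta_\gamma$ evaluated at time $1$,
$$E_{t,\mu}\xi:=(1-\tau^2)\sum_\gamma\mu(\beta_\gamma(v))\,e_\gamma\frac{dm_\gamma}{d(G_t\mu)}+2\tau a\sum_b\mu(c^b)\,e^b\frac{d\bar\nu}{d(G_t\mu)}.$$
Since $G_t\mu\geq(1-\tau^2)G_1\mu$, the first term obeys Equation \ref{e:tail}. Since $G_t\mu\geq\tau^2\bar\nu$, the second has norm at most $2|a|\max_b\|e^b\|_{\bar\nu}$.

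For $f\in\cc$ let $\tilde f(t,x):=(G_t\delta_x)(f)$. It is smooth for $t\neq0,1$, with $\nabla_x\tilde f$ and $\rho^{-1}\partial_t\tilde f$ bounded. By Equation \ref{e:mix1}, $E_{t,\mu}\xi$ represents $f\mapsto\mu(\xi\tilde f)$. The last paragraph of Section \ref{ss:tangent} now gives (i) and (ii).

\emph{Step 4: continuity.} Let $(t_h,\mu_h)\to(t,\mu)$ with $0<t<1$, and let $\xi=(a,X)$. The weights $\mu_h(c_\gamma)$ converge to $\mu(c_\gamma)$ and both families sum to one. So $\nu_h:=G_{t_h}\mu_h$ tends to $\nu:=G_t\mu$ in total variation. The supports of the $c_\gamma$ are locally finite and $\rho^2$ is uniformly integrable. By Equation \ref{e:tail} it is thus enough to prove the strong convergence of a single term $b_he_\gamma g_h$, where $b_h:=\mu_h(\beta_\gamma(\xi))$ and $g_h:=dm_\gamma/d\nu_h$.

If $\mu(c_\gamma)=0$, then $q_j\,dq_i=0$ $\mu$-almost everywhere, and the first inequality in Equation \ref{e:tail} shows that the norms tend to zero. If $\mu(c_\gamma)>0$, we may take the $g_h$ uniformly bounded. With $g:=dm_\gamma/d\nu$ we have $(g_h-g)\nu=g_h(\nu-\nu_h)$, so $g_h\to g$ in $m_\gamma$-measure. Hence the squared norms $b_h^2\int|e_\gamma|^2g_h\,dm_\gamma$ and the products $b_h\langle e_\gamma,Y\rangle_{m_\gamma}$ with fields $Y\in\Xc$ converge to the corresponding quantities at $(t,\mu)$, and Lemma \ref{l:strong} (i) applies. For $1<t<2$ the same argument applies to each term of both sums.
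\end{proof}

\subsection{De Rham's theorem}

\begin{theorem}\label{t:derham}
Let $M$ be a complete connected Riemannian manifold of finite Nagata dimension. For every open $U\subseteq\M$ and every $k\geq0$, $H^k_{dR}(U)$ is isomorphic to the singular cohomology group $H^k(U;\R)$. In particular $H^k_{dR}(\M)=0$ for all $k\geq1$.
\end{theorem}

\begin{proof}
We first prove the Poincar\'e lemma. Let $k\geq1$, let $\omega\in\Omega^k(U)$ satisfy $d\omega=0$, and let $\bar\mu\in U$. Choose $r$ such that $\omega$ is defined and bounded on $B(\bar\mu,2r)$, and take $G$ from Lemma \ref{l:contraction}. Then $G$ maps $[0,2]\times V$ into this ball, for some neighbourhood $V$ of $\bar\mu$. For $\mu\in V$ set
$$\alpha_\mu(v_1,\dots,v_{k-1}):=-\int_0^2\omega_{G_t\mu}\bigl(E(1,0),E(0,v_1),\dots,E(0,v_{k-1})\bigr)\,dt.$$
By (iii) and Lemma \ref{l:strong}, for $v_i\in\Xc$ the integrand is continuous in $(t,\mu)$ away from $t=0,1,2$. By (i) and dominated convergence, $\alpha$ is a well-defined continuous $(k-1)$-form. Given a Lipschitz $k$-surface $S$ in $V$, set $H_{t,u}:=G_tS_u$. Since $G_2$ is constant, (ii) and Fubini's theorem give
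$$0=\int_{\partial H}\omega=-\int_S\omega+\int_{\partial S}\alpha.$$
Thus $\alpha\in\Omega^{k-1}(V)$ and $d\alpha=\omega$.

A function $F\in\Omega^0(U)$ with $dF=0$ is constant along geodesics in $U$, hence locally constant. Together with Lemma \ref{l:fine}, this shows that $(\Omega^k,d)$ is a resolution of the constant sheaf $\R$ by fine sheaves. On a paracompact locally contractible space, the global sections of such a resolution compute singular cohomology, cf.\ \cite[Chapters II and III]{bredon}. Now $U$ is metrizable, and $\M$ and its open balls are convex, hence contractible by linear interpolation. This concludes the proof.
\end{proof}

\section{Example: a closed 3-form which is not exact}\label{s:example}

We now show that Theorem \ref{t:derham} fails for general complete manifolds. We will find 2-cycles near $\delta_o$ whose fillings are much larger than their area. They are detected by 2-forms with very small exterior derivative, built from the area cocycle of the hyperbolic plane. The boundedness of this cocycle is the basic example of bounded cohomology, cf.\ \cite{gromov}. In this section $C$ denotes an absolute constant.

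\subsection{The manifold}

Given $R\geq4$ and $L\geq1$, we attach a \emph{block} to $\R^3$ as follows. Let $\Sigma$ be a closed connected oriented hyperbolic surface of injectivity radius greater than $10L$. Such surfaces exist because surface groups are residually finite. Let $\{z_j\}$ be a maximal 1-separated subset of $\Sigma$. Let $\psi:\Sigma\to\Sigma$ be a smooth map, homotopic to the identity and constant on each disc $B(z_j,1/8)$, with $|d\psi|\leq C$.

Remove from $\Sigma\times\R/\mathbb Z$ the balls of radius $1/16$ centred at the points $(z_j,1/2)$. Remove from $\R^3$ equally many disjoint small balls inside the unit ball centred at $(R+1,0,0)$. Join corresponding boundary spheres by product tubes $S^2\times[0,R]$, using junctions of diameter at most $C$ to obtain a smooth metric.

Let $M$ be obtained by attaching one block for each $R=R_n:=4^n$, $n\geq1$. The value $L=L_n$ is chosen in Lemma \ref{l:small}. Let $o$ be the origin of $\R^3$. On the block $V$ with parameter $R$ we have $R/C\leq|x|\leq CR$. Closed bounded sets are therefore compact, so $M$ is complete.

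On each block, $\psi$ induces a smooth map $p:V\to\Sigma$ with $|dp|\leq C$, constant on each tube and its junctions. Let $s\in[0,R]$ be the coordinate on the tubes, increasing towards $\R^3$. Choose smooth functions $w,h:M\to[0,1]$, supported in $V$, with gradients at most $C/R$, as follows. The function $w$ equals $1$ on the part of $V$ on the $\Sigma$ side of $s=2R/5$, and vanishes beyond $s=3R/5$. The function $h$ is supported in $\{R/5\leq s\leq4R/5\}$ and equals $1$ on $\{2R/5\leq s\leq3R/5\}$. Then $\zeta:=w+Rh^2$ satisfies
\begin{equation}\label{e:weights}
w\leq\sqrt\zeta,\qquad\zeta|dp|\leq C,\qquad|\nabla w|\leq CR^{-3/2}\sqrt\zeta,\qquad|\nabla\zeta|\leq CR^{-1/2}\sqrt\zeta.
\end{equation}

\subsection{An almost closed 2-form}

In the Poincar\'e disc, the signed area of a geodesic triangle is
$$c(x,y,z)=b(x,y)+b(y,z)+b(z,x),\qquad b(x,y):=2\operatorname{Im}\log(1-x\bar y).$$
It is smooth and invariant under orientation-preserving isometries. The mixed derivative
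$$\partial_y\partial_zc\,(\xi,\eta)=-2\operatorname{Im}\frac{\xi\bar\eta}{(1-y\bar z)^2}$$
does not depend on $x$, and for $y=z$ it is half the area form. In particular $\partial_x\partial_y\partial_zc=0$. Moving one vertex to the origin shows that $c$, its first derivatives and its mixed second derivatives are bounded in the hyperbolic metric. By invariance, $c$ is well defined for triples in $\Sigma$ with $x$ and $z$ within distance $5L$ of $y$.

We regard functions on $\Sigma$ as functions on $V$, through $p$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set
\begin{gather*}
\chi_1(x,y):=\chi\Bigl(\frac{\dist_\Sigma(x,y)}{4L}\Bigr),\qquad\chi_2(y,z):=\chi\Bigl(\frac{\dist_\Sigma(y,z)}{L}\Bigr),\\
N_\mu(y):=R^{-4}+\int\chi_1(x,y)\zeta(x)\,d\mu(x),\\
\bar c_\mu(y,z):=\frac1{N_\mu(y)}\int c(x,y,z)\chi_1(x,y)\zeta(x)\,d\mu(x).
\end{gather*}
The kernel $B_\mu(y,z):=w(y)w(z)\chi_2(y,z)\bar c_\mu(y,z)$ is smooth and compactly supported. It thus defines a bounded 2-form on $\M$,
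$$\alpha_\mu(Y,Z):=\iint(Y_yZ_z-Z_yY_z)B_\mu\;d\mu(y)\,d\mu(z),$$
where subscripts indicate the variable on which a field acts.

For fixed $y,z$, the derivative of $\mu\mapsto B_\mu(y,z)$ along $X$ is $\int X_x\Gamma_\mu\,d\mu(x)$, where
$$\Gamma_\mu(x,y,z):=\zeta(x)w(y)w(z)\,\frac{\chi_1(x,y)\chi_2(y,z)}{N_\mu(y)}\,\bigl(c(x,y,z)-\bar c_\mu(y,z)\bigr).$$
In the expression \ref{e:cartan}, the derivatives of the two factors $d\mu$ cancel against the bracket terms. Hence
\begin{equation}\label{e:dalpha}
d\alpha_\mu(X,Y,Z)=\sum\pm\iiint X_xY_yZ_z\Gamma_\mu\;d\mu(x)\,d\mu(y)\,d\mu(z),
\end{equation}
the sum being the alternating sum over the permutations of $X,Y,Z$.

For smooth fields, the functions $\alpha(Y,Z)$ and $d\alpha(X,Y,Z)$ are built from smooth compactly supported kernels by integration, products and division by $N_\mu\geq R^{-4}$. Any such function satisfies $F(\nu)-F(\mu)=\nu(f_\mu)-\mu(f_\mu)+O(W_2^2(\mu,\nu))$ for some $f_\mu\in\cc$. So $\alpha$ and $d\alpha$ are differentiable, and the usual algebraic computation gives $d(d\alpha)=0$.

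\begin{lemma}\label{l:small}
If $L$ is large enough in terms of $R$, then for all $\mu\in\M$
$$\|d\alpha_\mu\|\leq CR^{-5/2}\bigl(1+W_2(\mu,\delta_o)\bigr).$$
\end{lemma}

\begin{proof}
Set $\kappa:=1+W_2(\mu,\delta_o)$. Then $\mu(V)\leq C\kappa^2/R^2$ and $N_\mu\leq C\kappa^2/R$. Let $X,Y,Z$ be unit vectors in $L^2(\mu)$, and expand $X_xY_yZ_z\Gamma_\mu$ by the Leibniz rule.

The first and mixed second derivatives of $\chi_1$ and $\chi_2$ are $O(1/L)$. So the terms in which a derivative falls on one of these functions, including inside $N_\mu$ or $\bar c_\mu$, contribute at most $C(R)/L$, with $C(R)$ independent of $L$ and $\mu$. We choose $L$ so that $C(R)/L\leq R^{-5/2}$.

In each remaining term, let $I\subseteq\{x,y,z\}$ be the set of variables whose derivatives fall on $c$, either directly or under the integral defining $\bar c_\mu$. The other derivatives fall on $\zeta(x)$, $w(y)$ or $w(z)$. The resulting derivative $D_I$ of $c-\bar c_\mu$, taken on $\Sigma$, satisfies
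$$|D_I|\leq C,\qquad D_{\{x,y,z\}}=0,\qquad|D_{\{y,z\}}|\leq CR^{-4}/N_\mu(y).$$
The last bound holds because $\partial_y\partial_zc$ does not depend on $x$.

We integrate first in $x$, using Equation \ref{e:weights}. According to whether or not $x\in I$, the relevant integral is
\begin{gather*}
\int\chi_1\zeta\,|dp|\,|X|\,d\mu\leq C\mu(V)^{1/2}\leq C\kappa/R,\qquad\mbox{or}\\
\int\chi_1|\nabla\zeta|\,|X|\,d\mu\leq CR^{-1/2}N_\mu(y)^{1/2}\leq C\kappa/R.
\end{gather*}
If $y\notin I$ or $z\notin I$, the gradient of $w$ gives a further factor $CR^{-3/2}$. If $I=\{y,z\}$, we use instead $R^{-1/2}N_\mu^{1/2}\cdot R^{-4}/N_\mu\leq R^{-5/2}$. Thus every term is at most
$$C\kappa R^{-5/2}\iint\frac{\chi_2(y,z)}{N_\mu(y)}\sqrt{\zeta(y)\zeta(z)}\;|Y(y)|\,|Z(z)|\,d\mu(y)\,d\mu(z).$$
If $\chi_2(y,z)\neq0$, then $\chi_1(\cdot,y)=1$ on the balls of $\Sigma$ of radius $L$ about both $y$ and $z$. So $N_\mu(y)$ is at least the $\zeta\mu$-measure of the preimage of either ball. The kernel $\chi_2/N_\mu$ therefore has $\zeta\mu$-integral at most $1$ in each variable. By Schur's test the double integral is at most $1$, and Equation \ref{e:dalpha} concludes the proof.
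\end{proof}

\begin{theorem}\label{t:example}
For the complete connected 3-manifold $M$ constructed above, there is a closed differentiable 3-form $\omega$ on $\M$, with $\|\omega_\mu\|\leq C(1+W_2(\mu,\delta_o))$, which has no primitive in $\Omega^2(\M)$. Thus $H^3_{dR}(\M)\neq0$.
\end{theorem}

\begin{proof}
Let $\alpha_n$ be the 2-form of the $n$-th block and set $\omega:=\sum_nR_n^{19/8}d\alpha_n$. Since $\sum R_n^{-1/8}<\infty$, Lemma \ref{l:small} gives the bound on $\omega$. On compactly supported fields only finitely many terms are non-zero, so $\omega$ is differentiable and closed.

Suppose $\omega=d\beta$ with $\beta\in\Omega^2(\M)$, and let $\|\beta\|\leq K$ near $\delta_o$. Set $\e:=R_n^{-9/4}$ and consider
$$S_n:\Sigma_n\to\M,\qquad S_n(a):=(1-\e)\,\delta_o+\e\,\delta_{(a,0)}.$$
Its image lies within $C\sqrt\e R_n=CR_n^{-1/8}$ of $\delta_o$, and it multiplies the length of tangent vectors by $\sqrt\e$. So, for large $n$,
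$$\Bigl|\int_{S_n}\beta\Bigr|\leq K\e\operatorname{Area}(\Sigma_n).$$

For $\mu=S_n(a)$ and $y,z$ near $x=(a,0)$ we have $B_\mu(y,z)=\e\,c(x,y,z)/(\e+R_n^{-4})$. Thus $S_n^*\alpha_n$ is $\e^3/(\e+R_n^{-4})$ times the pull-back of the area form by $\psi$. As $\psi$ has degree one,
$$\int_{S_n}\alpha_n\geq\tfrac12\e^2\operatorname{Area}(\Sigma_n).$$
For $m\neq n$ we have $S_n^*\alpha_m=0$.

Embed $[0,1]\times\Sigma_n$ smoothly in a Euclidean space. Theorem \ref{t:ext} then gives a Lipschitz homotopy $H$ from the constant map $\delta_o$ to $S_n$. Decomposing $\Sigma_n$ into quadrilaterals and applying Stokes' formula to each piece of $H$, we find
$$\int_{S_n}\beta=\int_H\omega=\sum_mR_m^{19/8}\int_{S_n}\alpha_m\geq\tfrac12R_n^{19/8}\e^2\operatorname{Area}(\Sigma_n).$$
Hence $K\geq\frac12R_n^{1/8}$ for all large $n$, a contradiction.
\end{proof}

\subsection{Discussion}

It is pointed out in \cite[Section 5.6]{gkp} that the Dirac masses form a copy of $M$, so that their first cohomology need not vanish. This is consistent with Corollary \ref{c:exact}. A smooth closed non-exact 1-form $\theta$ on a compact manifold extends to the closed pseudo 1-form $\int\theta(\cdot)\,d\mu$, but to no closed locally bounded 1-form on $\M$.

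The obstruction in Theorem \ref{t:example} is metric rather than topological. Every neighbourhood of $\delta_o$ contains measures with small masses far from $o$, so the geometry of $M$ at infinity affects the local geometry of $\M$. For arbitrary complete $M$ we have shown that $H^1_{dR}(\M)$ always vanishes and that $H^3_{dR}(\M)$ need not. We do not know whether $H^2_{dR}(\M)$ can be non-zero when $M$ has infinite Nagata dimension.

\end{document}
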